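\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{Number-Conserving Dynamics of Atomic Bose-Einstein Condensates: A Self-Consistent Approach to Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The self-consistent number-conserving treatment of Gardiner and Morgan stops at second order in the non-condensate fluctuations. We construct a self-consistent treatment of every order $k\geq2$, for pure and mixed states. It is a Hamiltonian system, conserves atom number and energy exactly, and always describes a genuine $N$-atom state. For bounded interactions in the mean-field regime, we prove that on any fixed time interval the error is $O(N^{-(k-1)/2})$ in the state and $O(N^{-k})$ in every reduced density matrix. The constants do not depend on the trap, the driving or the number of modes.
\end{abstract}

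\section{Introduction}

A driven Bose-Einstein condensate (BEC) exchanges atoms and energy with its non-condensate fraction, while the total atom number $N$ stays fixed. The number-conserving approaches reviewed by Gardiner and Billam \cite{overview} describe this in stages. At first order, the Gross-Pitaevskii equation (GPE) drives modified Bogoliubov-de Gennes equations (BDGE) \cite{gardiner97,castin98}. At second order, the non-condensate acts back through a generalized GPE \cite{morgan07,billam13}. This last treatment formally includes the $1/N$ correction to the single-body density matrix, but it rests on a Gaussian approximation and has no analogue there at higher order.

Higher orders have since been reached in two ways. Expansions about a fixed mean-field trajectory are known to be accurate to any order \cite{paul19,bossmann21}, but are not self-consistent and do not conserve energy exactly. Truncated hierarchies of reduced density matrices \cite{tikhonenkov07,kronke17} are self-consistent and can conserve energy, but can lose positivity. Here we obtain self-consistency, exact conservation laws, positivity and proven accuracy of arbitrary order together. To our knowledge no earlier treatment does so.

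We first set out the variational framework, introduce the trial states, and state the result. The proof follows in three steps: estimates for the trial states, control of their evolution, and comparison of density matrices. We end with implementation, validity and applications. Throughout, $\hbar=1$.

\section{Methodology: A Number-Conserving Variational Approach}

\subsection{Variational versus Perturbative Approaches}

We consider $N$ bosons with a separable one-particle space $\mathfrak h$, of finite or infinite dimension, and the Hamiltonian
\begin{equation}
H(t)=\sum_{i=1}^N h_i(t)+V(t),\qquad V(t)=\frac1N\sum_{i<j}v_{ij}(t).
\end{equation}
The two-body operator $v$ is self-adjoint, symmetric under exchange, bounded, and piecewise strongly continuous in time. We choose the unit of time so that $\|v(t)\|\leq1$. This covers bounded pair potentials, and also a contact interaction $U\delta(\mathbf r-\mathbf r')$ projected onto finitely many bounded modes, with $U$ (the coupling constant times $N$) held fixed. The one-body term $h$ may be unbounded. We require only that it have a unitary propagator, strongly continuous apart from finitely many kicks.

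Mixed states are included by thermofield doubling \cite{takahashi75}. We add $N$ auxiliary bosons, with one-particle space $\mathfrak h'$, on which $H$ does not act. A vector $\Psi\in\mathrm{Sym}^N\mathfrak h\otimes\mathrm{Sym}^N\mathfrak h'$ defines an $N$-atom density operator by partial trace, and $\rho^{(p)}$ denotes its $p$-body marginal, of unit trace. The choice $\mathfrak h'=\mathbb C$ gives pure states.

We leave $H$ untruncated, and restrict $\Psi$ to a family of trial vectors with real tangent space $\mathcal T$. Stationarity of the action $\int dt\,\langle\Psi|i\partial_t-H|\Psi\rangle$ gives \cite{kramer81,lubich08}
\begin{equation}
\dot\Psi\in\mathcal T,\qquad \mathrm{Im}\langle\tau|\mathcal R\rangle=0\quad\text{for all }\tau\in\mathcal T,\qquad \mathcal R=\dot\Psi+iH\Psi .
\label{tdvp}
\end{equation}
Wherever the form $\mathrm{Im}\langle\cdot|\cdot\rangle$ is nondegenerate on $\mathcal T$, these are Hamilton's equations for the energy $\langle H\rangle$.

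Our family will be invariant under all one-body unitary transformations. For bounded $h$ we may therefore take $\tau=i\Psi$, $\tau=\dot\Psi$ and $\tau=i\hat A\Psi$, where $\hat A$ is any bounded one-body observable. This gives
\begin{equation}
\frac{d}{dt}\|\Psi\|^2=0,\qquad
\frac{d}{dt}\langle H\rangle=\langle\partial_tH\rangle,\qquad
\frac{d}{dt}\langle\hat A\rangle=i\langle[H,\hat A]\rangle .
\label{laws}
\end{equation}
The same invariance lets us pass to the interaction picture of $h$, which changes neither $\|v\|$ nor any error norm. For unbounded $h$ we take that picture as the definition of Eq.~(\ref{tdvp}). In the proofs we accordingly set $h=0$.

\subsection{Key Concept: A Diluted Cluster State}

Choose unit vectors $\phi\in\mathfrak h$ and $\phi'\in\mathfrak h'$, label them by $0$, and complete them to orthonormal bases. Replace the creation operators by variables $z_a,z'_a$, and the annihilation operators by derivatives. A state is then a polynomial, homogeneous of degree $N$ in each species. It is determined by its restriction $F(w)$ to $z_0=z_0'=1$, where $w$ collects the non-condensate variables of both species. We normalize so that $F=1$ represents $\phi^{\otimes N}\otimes\phi'^{\otimes N}$.

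Write $F_n$ for the part of degree $n$, and $|F_n|$ for the Hilbert-Schmidt norm of its symmetric coefficient tensor. With $|F|=\sum_n|F_n|$ we have $|FG|\leq|F||G|$. If $F_{\nu\nu'}$ is the part with $\nu$ physical and $\nu'$ auxiliary factors, the norm of the state is
\begin{equation}
\|F\|^2=\sum_{\nu,\nu'}\frac{(\nu+\nu')!\,(N-\nu)!\,(N-\nu')!}{N!^2}\,|F_{\nu\nu'}|^2 .
\end{equation}
In particular,
\begin{equation}
N^{-n}|F_n|^2\leq\|F_n\|^2\leq\binom Nn^{-1}|F_n|^2\qquad(n\leq N).
\label{norms}
\end{equation}
We denote by $[F]_k$ the sum of the terms of degree at most $k$.

Fix an order $k\geq2$ and an integer $m\leq N/k$, and put $\ell=N/m$. Our trial states are
\begin{equation}
\Psi=c\,T^m,\qquad T=\bigl[\exp\ell(S_2+\dots+S_k)\bigr]_k .
\label{ansatz}
\end{equation}
The parameters are $c\in\mathbb C$, the modes $\phi,\phi'$, and homogeneous polynomials $S_j(w)$ of degree $j$. By construction the $S_j$ are orthogonal to the condensate. In a pure state, $km$ atoms are placed in $m$ identical $k$-atom clusters, and the other $N-km$ are placed in $\phi$.

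The undiluted case $\ell=k$ is the particle-correlated state of Jiang, Tacla and Caves \cite{jiang17}. For $k=2$ it is the pair state of Refs.~\cite{leggett01,dziarmaga03}. Dilution, meaning a large fixed $\ell$, is what will keep $\Psi$ condensed when $S_3,\dots,S_k$ are not small.

As a formal power series, $\Psi=c\,e^{NS}$ with $S=\ell^{-1}\ln T=S_2+S_3+\cdots$. The terms beyond $S_k$ are polynomial functions of $S_2,\dots,S_k$. Thus the $S_j$ are connected amplitudes, as in coupled-cluster theory \cite{cederbaum06}, and the absence of $S_1$ is the Brueckner condition on $\phi$.

We write $S_2=\frac12w^{\mathsf T}Kw$, with $K$ a complex symmetric matrix of operator norm $\|K\|$. For $N\to\infty$ the non-condensate state becomes the Gaussian $\exp(\frac12\hat a^{\dagger\mathsf T}K\hat a^\dagger)|0\rangle$. Thermal Bogoliubov states of finite depletion are marginals of such Gaussians with $\|K\|<1$.

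To find $\mathcal T$, rotate the physical basis by $X_\eta=|\eta\rangle\langle\phi|-|\phi\rangle\langle\eta|$ with $\eta\perp\phi$, and likewise the auxiliary basis. Let $\eta$ denote the two vectors together. Let $\mathcal N$ and $\mathcal N'$ be the operators $\sum_aw_a\partial_a$ for the two species, so that $\mathcal N$ counts the physical atoms outside $\phi$. The rotation changes $\Psi$ by $NY_\eta\Psi$, where
\begin{equation}
Y_\eta=\sum_{\rm phys}\eta_aw_a(1-\mathcal NS)+\sum_{\rm aux}\eta_aw_a(1-\mathcal N'S)-\bar\eta\cdot\partial S .
\end{equation}
Including the variations of $c$ and the $S_j$, the tangent vectors are
\begin{equation}
\tau=\Psi\,(NY_\eta+D/T),\qquad \deg D\leq k,\quad D_1=0 .
\label{tangent}
\end{equation}
Equations (\ref{tdvp}) and (\ref{tangent}) are the closed equations of order $k$. Their accuracy is as follows.

\medskip\noindent\textbf{Theorem.} \emph{Fix $k\geq2$, $t_{\rm f}>0$, $s_0<1$ and $L_0>0$. There is an $\ell_0$, depending only on these numbers, with the following property. For each $\ell_1\geq\ell_0$ and $p\geq1$ there are constants $C$ and $N_0$, depending only on $k,t_{\rm f},s_0,L_0,\ell_1,p$, such that, whenever $N\geq N_0$, $\ell_0\leq\ell\leq\ell_1$, and $\Psi(0)$ is a normalized state (\ref{ansatz}) with $\|K\|\leq s_0$ and $|S_j|\leq L_0$ for $2\leq j\leq k$:}
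\begin{enumerate}
\item[(a)] \emph{Equation (\ref{tdvp}) is a Hamiltonian system with a unique solution on $[0,t_{\rm f}]$. It conserves the norm. If $H$ is time independent and $h$ is bounded below, it conserves the energy.}
\item[(b)] \emph{The exact solution $\Psi_{\rm ex}$ with the same initial state obeys}
\begin{equation}
\|\Psi(t)-\Psi_{\rm ex}(t)\|\leq CN^{-(k-1)/2}\qquad(0\leq t\leq t_{\rm f}).
\end{equation}
\item[(c)] \emph{On the same interval,}
\begin{equation}
\mathrm{Tr}\bigl|\rho^{(p)}(t)-\rho^{(p)}_{\rm ex}(t)\bigr|\leq CN^{-k}.
\end{equation}
\end{enumerate}
\emph{For pure states with $k=2$ one may take $\ell_0=2$.}

\subsection{Estimates for Cluster States}\label{sec:estimates}

Call $\Psi$ \emph{admissible} if it is normalized, with $\|K\|\leq s<1$ and $|S_j|\leq L$ for $2\leq j\leq k$. Below, $C$ denotes constants that depend only on $k,s,L,\ell_1$, on $p$, and on the degrees of the polynomials called $R$. We assume $N$ exceeds such a constant. For mixed states we require $\ell_0\geq2k$. Every state that occurs then has degree at most $N$, as it does automatically for pure states.

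\paragraph{Decay of the non-condensate population.}
Let $\sigma_a$ be the singular values of $K$, so that $\sum_a\sigma_a^2=4|S_2|^2$. The normalization of a squeezed vacuum reads
\begin{equation}
\sum_{j\geq0}\binom{2j}{j}|S_2^j|^2x^j=\prod_a(1-x\sigma_a^2)^{-1/2}.
\end{equation}
For a fixed $x\in(1,s^{-2})$, the right side is bounded in terms of $s$ and $L$. Since $\binom{2j}{j}\geq4^j/(2j+1)$, there is a $\theta<1/2$, depending only on $s$, such that $|S_2^j|\leq C\theta^j$ for all $j$.

Each power $T^l$ is a polynomial in $S_2,\dots,S_k$ with non-negative coefficients. Hence, for $0\leq l\leq m$, the quantity $|(T^l)_n|$ is at most $C$ times the coefficient of $y^n$ in $f(y)^m$, where
\begin{equation}
f(y)=\bigl[\exp\ell(\theta y^2+Ly^3+\dots+Ly^k)\bigr]_k .
\end{equation}
Fix $\beta\in(2\theta,1)$. There is a $y_0>0$ such that $\theta y^2+Ly^3+\dots+Ly^k\leq\frac\beta2\ln(1+y^2)$ on $[0,y_0]$. On that interval, $f\leq(1+y^2)^{\beta\ell/2}$.

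For $y\geq y_0$ we have $f\leq C'\ell^k(1+y^2)^{k/2}$, with $C'$ depending only on $k$ and $L$. This too is at most $(1+y^2)^{\beta\ell/2}$ once $\ell\geq\ell_0(k,s,L)$, which defines $\ell_0$. Now put $x=y^2/(1+y^2)$ and $b=(1-\beta)/2$. Since $\ln(1+y^2)\geq x$,
\begin{equation}
f(y)\leq(1+y^2)^{\ell/2}e^{-b\ell x}\qquad(y\geq0).
\label{majorant}
\end{equation}
For $k=2$, Eq.~(\ref{majorant}) holds for every $\ell\geq2$. Indeed $f=1+\ell\theta y^2\leq(1+2\theta y^2)^{\ell/2}$, and $1+2\theta y^2=(1+y^2)[1-(1-2\theta)x]$.

The coefficient of $y^n$ in $f^m$ is at most $f(y)^m/y^n$. We evaluate this at $x=n/N$, taking $y\to\infty$ if $n=N$. Stirling's formula gives $\binom Nnx^n(1-x)^{N-n}\geq(8n)^{-1/2}$ for $n\geq1$, so that
\begin{equation}
\binom Nn^{-1/2}|(T^l)_n|\leq C(n+1)^{1/4}e^{-bn}.
\label{decay}
\end{equation}
By Eq.~(\ref{norms}), $1\leq\|T^m\|\leq C$. Hence $C^{-1}\leq|c|\leq1$, and each moment of $\mathcal N$ in $\Psi$ is bounded independently of $N$.

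Next, $\binom N{n-i}\big/\binom Nn\leq[n/(N-n+1)]^i\leq(n^2/N)^i$. We apply Eq.~(\ref{decay}) to each term of $(T^lR)_n=\sum_i(T^l)_{n-i}R_i$ and sum over $n$. This gives
\begin{equation}
\|T^lR\|\leq CN^{-j/2}|R|\qquad\text{if $R$ has no terms of degree below $j$}.
\label{small}
\end{equation}

\paragraph{Few-body operators.}
For a bounded $p$-body operator $O$, let $\hat O$ be its average over all ordered $p$-tuples of distinct physical atoms. Thus $\langle\hat O\rangle=\mathrm{Tr}\,O\rho^{(p)}$ and $V=(N-1)\hat v/2$.

In first quantization, $T^m$ is the symmetrization of a tensor product of $m$ cluster vectors and $N-km$ copies of $\phi\otimes\phi'$. The operator $\hat O$ commutes with symmetrization, and each $p$-tuple touches at most $p$ clusters. Acting on the touched factors and then symmetrizing, we find
\begin{equation}
\hat O\Psi=c\,T^{m-p}R,\qquad |R|\leq C\|O\|,
\label{fewbody}
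\end{equation}
where the degree of $R$ is bounded in terms of $k$ and $p$.

\paragraph{Approximation by tangent vectors.}
For any state $\chi$, define $J(\chi)=[\chi/\Psi]_k$. Since $S$ starts at degree two, the degree-$n$ part of $e^{-NS}$ is $O(N^{n/2})$. Together with Eq.~(\ref{norms}), this gives
\begin{equation}
|J(\chi)_n|\leq CN^{n/2}\|\chi\|\qquad(n\leq k).
\label{jet}
\end{equation}

Every polynomial $J$ of degree at most $k$ equals $J(\tau)$ for exactly one tangent vector, which we call $\tau[J]$. To see this, note that the linear part of $Y_\eta$ has coefficient vector $\eta-K\bar\eta$. The equation $N(\eta-K\bar\eta)=J_1$ has a unique solution, and $N|\eta|\leq|J_1|/(1-s)$. We must then take $D=[T(J-NY_\eta)]_k$, which indeed has $D_1=0$.

As $TY_\eta$ is a polynomial, $\tau[J]=cT^{m-1}R'$ with $|R'|\leq C|J|$. The map $J\mapsto\tau[J]$ is real-linear, and it is complex-linear on the subspace $J_1=0$. By Eq.~(\ref{jet}) its range $\mathcal T$ is closed.

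Now let $\chi=cT^{m-q}R$ with $q\geq1$ fixed. Then $|J(\chi)|\leq C|R|$, and $\chi-\tau[J(\chi)]=cT^{m-q}(R-T^{q-1}R')$. The bracket has no terms of degree at most $k$, so Eq.~(\ref{small}) yields
\begin{equation}
\|\chi-\tau[J(\chi)]\|\leq CN^{-(k+1)/2}|R|.
\label{approx}
\end{equation}

Finally, let $\tau=\tau[J]$. Then $i\tau-\tau[iJ]=i\tau[J_1]-\tau[iJ_1]$. We apply Eq.~(\ref{approx}) to $\chi=i\tau[J_1]$ and use Eq.~(\ref{jet}) with $n=1$. The result is
\begin{equation}
\|i\tau-\tau[iJ]\|\leq CN^{-k/2}\|\tau\|.
\label{complex}
\end{equation}
The tangent space is therefore very nearly a complex subspace.

\subsection{Self-Consistent Evolution and Its Bogoliubov Limit}\label{sec:evolution}

For large $N$, Eq.~(\ref{complex}) and the identity $\mathrm{Im}\langle\tau|i\tau\rangle=\|\tau\|^2$ imply
\begin{equation}
\sup_{\tau'\in\mathcal T,\ \|\tau'\|=1}|\mathrm{Im}\langle\tau'|\tau\rangle|\geq\tfrac12\|\tau\|\qquad(\tau\in\mathcal T).
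\label{infsup}
\end{equation}
A bounded antisymmetric operator on a real Hilbert space is invertible if it is bounded below. Hence the form is nondegenerate, and Eq.~(\ref{tdvp}) determines $\dot\Psi$ uniquely.

We express the $S_j$ in the basis $W(t)e_a$, where $\dot W=X_\eta W$. Equation (\ref{tdvp}) is then an ordinary differential equation for $(c,W,S_2,\dots,S_k)$. For fixed $N$, its right side is bounded and Lipschitz near the admissible set. There is consequently a unique solution, of constant norm, for as long as $\Psi$ stays admissible.

Put $\tau_0=\tau[J(-iV\Psi)]$. Equations (\ref{fewbody}) and (\ref{approx}) give $\|\tau_0+iV\Psi\|\leq CN^{-(k-1)/2}$. By Eqs.~(\ref{tdvp}) and (\ref{infsup}), $\|\dot\Psi-\tau_0\|\leq2\|\tau_0+iV\Psi\|$. Therefore
\begin{equation}
\|\mathcal R\|\leq CN^{-(k-1)/2}.
\label{residual}
\end{equation}

We must still show that $\Psi$ stays admissible. Equations (\ref{jet}) and (\ref{residual}) give $|J(\mathcal R)|/N\leq CN^{-1/2}$, and we can compute $J(\mathcal R)$ directly. In the moving basis,
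\begin{equation}
\dot\Psi/\Psi=\dot c/c+N(\dot S+Y_\eta),\qquad V=\frac1{2N}\sum v_{ab,cd}\,z_az_b\,\partial_c\partial_d ,
\end{equation}
where the indices of $v$ are physical and include $0$. Acting on $c(z_0z_0')^Ne^{NS}$, the derivatives give $J(V\Psi)=N[\mathcal G]_k+O(1)$, with
\begin{equation}
\mathcal G=\tfrac12\sum v_{ab,cd}\,w_aw_bP_cP_d,\qquad w_0=1,\quad P_0=1-\mathcal NS,\quad P_a=\partial_aS\ \ (a\neq0).
\end{equation}
The $O(1)$ term comes from second derivatives of $S$. Each term here is a block of $v$ applied to tensor products of the $S_j$, so its bound does not involve the number of modes. In degrees $1$ to $k$ we conclude that
\begin{equation}
\dot S+Y_\eta=-i\mathcal G+O(N^{-1/2}).
\label{hj}
\end{equation}
This is a Taylor-expanded Hamilton-Jacobi equation, of the kind used in complex WKB theory.

For non-condensate physical indices, define
\begin{equation}
g_a=v_{a0,00},\qquad B_{ab}=v_{ab,00},\qquad A_{ab}=v_{a0,b0}+v_{a0,0b}-v_{00,00}\delta_{ab},
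\end{equation}
and extend these by zero to auxiliary indices. Then $A$ is Hermitian and bounded, and $|g|,|B|\leq1$. The degree-one part of Eq.~(\ref{hj}) is $\eta-K\bar\eta=-i(g+K\bar g)+O(N^{-1/2})$, whence
\begin{equation}
\eta=-ig+O(N^{-1/2}).
\label{gpe}
\end{equation}
Substituting this into the remaining degrees gives
\begin{equation}
i\dot S_j=\bigl(\mathcal G-(g\cdot w)P_0-\bar g\cdot\partial S\bigr)_j+O(N^{-1/2})\qquad(2\leq j\leq k).
\label{triangular}
\end{equation}
The only term of $\mathcal G_j$ that contains an amplitude beyond $S_j$ is $\bar g\cdot\partial S_{j+1}$, and it cancels. The explicit part of Eq.~(\ref{triangular}) is thus triangular, and independent of both $N$ and $\ell$. For $j=2$ it reads
\begin{equation}
i\dot K=AK+KA^{\mathsf T}+B+K\bar BK+O(N^{-1/2}).
\label{riccati}
\end{equation}
With $h$ restored, Eq.~(\ref{gpe}) is the GPE, and Eq.~(\ref{riccati}) is the Riccati form of the modified BDGE. The $O(N^{-1/2})$ terms are the back-action, which Eq.~(\ref{tdvp}) retains.

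Set $G=1-KK^\dagger$ and $M=-i(A+K\bar B)$. Equation (\ref{riccati}) gives $\dot G=MG+GM^\dagger+O(N^{-1/2})$. Since $A$ is Hermitian and $\|K\bar B\|\leq1$, the propagator of $M$ and its inverse have norm at most $e^t$. Hence
\begin{equation}
1-\|K(t)\|^2\geq(1-s_0^2)e^{-2t}-CN^{-1/2},
\label{gap}
\end{equation}
where $C$ now also depends on $t_{\rm f}$.

Suppose that the remainders in Eqs.~(\ref{triangular}) and (\ref{riccati}) have norm at most $1$. The $A$ terms preserve the Hilbert-Schmidt norm, so $|K(t)|\leq|K(0)|+3t$. For $j\geq3$, Eq.~(\ref{triangular}) is linear in $S_j$, with coefficients and source bounded by polynomials in $|S_2|,\dots,|S_{j-1}|$. Induction on $j$ and Gronwall's inequality give $|S_j(t)|\leq L_1$ for $t\leq t_{\rm f}$, with $L_1$ depending only on $k$, $L_0$ and $t_{\rm f}$.

We now fix the constants in order:
\begin{enumerate}
\item Choose $L=2L_1$ and $1-s^2=\frac14(1-s_0^2)e^{-2t_{\rm f}}$.
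\item Choose $\ell_0=\ell_0(k,s,L)$ as in Section \ref{sec:estimates}.
\item Given $\ell_1$, choose $N_0$ so large that Eq.~(\ref{infsup}) holds, the remainders are at most $1$, and the last term of Eq.~(\ref{gap}) is at most $\frac12(1-s_0^2)e^{-2t_{\rm f}}$.
\end{enumerate}
The solution then stays strictly within the bounds $s$ and $L$, so it exists on $[0,t_{\rm f}]$. Integrating Eq.~(\ref{residual}) against the exact unitary propagator proves part (b).

For bounded $h$, part (a) follows from Eq.~(\ref{laws}). For unbounded $h$ that is bounded below, replace $h$ by $h^{(n)}=\min(h,n)$. The interaction-picture operators $v^{(n)}(t)$ converge strongly. By dominated convergence and Gronwall's inequality, the solutions $\Psi^{(n)}(t)$ converge to $\Psi(t)$.

Each $\Psi^{(n)}$ conserves its own energy, which is at most the initial energy $E(0)$. Since $h^{(l)}\leq h^{(n)}$ for $l\leq n$, letting $n\to\infty$ and then $l\to\infty$ gives $E(t)\leq E(0)$. The same argument run backwards from $\Psi(t)$ gives equality.

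\subsection{Reduced Density Matrices}

Part (c) is much stronger than what follows from part (b). The gain comes from the orthogonality condition in Eq.~(\ref{tdvp}). For a Hermitian $p$-body operator $O$ and any $\tau\in\mathcal T$,
\begin{equation}
\frac{d}{dt}\langle\hat O\rangle-i\langle[V,\hat O]\rangle=2\,\mathrm{Re}\langle\mathcal R|\hat O\Psi\rangle=2\,\mathrm{Im}\langle\mathcal R|i\hat O\Psi-\tau\rangle .
\end{equation}
Take $\tau=\tau[J(i\hat O\Psi)]$. By Eqs.~(\ref{fewbody}), (\ref{approx}) and (\ref{residual}), the right side is at most
\begin{equation}
CN^{-(k-1)/2}N^{-(k+1)/2}\|O\|=CN^{-k}\|O\|
\end{equation}
in modulus. For the exact state it vanishes.

In any symmetric state, $i\langle[V,\hat O]\rangle$ is the expectation of the $(p+1)$-body operator
\begin{equation}
\frac iN\sum_{a<b\leq p}[v_{ab},O]+\frac{i(N-p)}{N}\sum_{a\leq p}[v_{a,p+1},O],
\end{equation}
where $a,b$ here label atoms. Its norm is at most $2p\|O\|$. With $\Delta_p=\mathrm{Tr}|\rho^{(p)}-\rho_{\rm ex}^{(p)}|$, we obtain
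\begin{equation}
\Delta_p(t)\leq\Delta_p(0)+2p\int_0^t dt'\,\Delta_{p+1}(t')+CtN^{-k}.
\label{bbgky}
\end{equation}
To close this hierarchy, we need the exact state to be condensed in the variational mode $\phi(t)$.

\paragraph{Condensation of the exact state.}
We use the moment argument familiar from Refs.~\cite{rodnianski09,bossmann21}. For any function $F(\mathcal N)$,
\begin{equation}
\frac{d}{dt}\langle F(\mathcal N)\rangle_{\rm ex}=i\langle[V-i\hat X_\eta,F(\mathcal N)]\rangle_{\rm ex},
\end{equation}
where $\hat X_\eta$ is the second quantization of the physical rotation. On the sector $\mathcal N=n$, the part of $V-i\hat X_\eta$ that raises $\mathcal N$ is
\begin{equation}
\begin{split}
&-\sum_a\Bigl[\frac{n+1}{N}g_a+i(\eta_a+ig_a)\Bigr]\hat a_a^\dagger\hat a_0\\
&\qquad+\frac1N\sum_{abc}v_{ab,c0}\,\hat a_a^\dagger\hat a_b^\dagger\hat a_c\hat a_0+\frac1{2N}\sum_{ab}B_{ab}\,\hat a_a^\dagger\hat a_b^\dagger\hat a_0^2 ,
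\end{split}
\end{equation}
with $a,b,c\neq0$. Each $\hat a_0$ contributes at most $\sqrt N$ to the norm, and each non-condensate operator at most $\sqrt{n+2}$. By Eq.~(\ref{gpe}), every term therefore has norm at most $C(n+1)$.

These terms and their adjoints change $n$ by at most two. For $F=(\mathcal N+1)^q$, the Cauchy-Schwarz inequality thus gives $|d\langle F\rangle_{\rm ex}/dt|\leq C_q\langle F\rangle_{\rm ex}$. The initial moments are bounded by Eq.~(\ref{decay}). Hence each moment of $\mathcal N$ is bounded on $[0,t_{\rm f}]$, in both $\Psi$ and $\Psi_{\rm ex}$.

\paragraph{Closure.}
The following decomposition is modelled on the correlation errors of Paul, Pulvirenti and Simonella \cite{paul17}. Let $\mathcal P=|\phi\rangle\langle\phi|$ and $\mathcal Q=1-\mathcal P$. On operators for $q$ atoms, define $\pi_iZ=\mathcal P_i\otimes\mathrm{Tr}_iZ$. Then
\begin{equation}
(1-\pi_i)Z=\mathcal Q_iZ+\mathcal P_iZ\mathcal Q_i-\pi_i(\mathcal Q_iZ\mathcal Q_i).
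\end{equation}
Every term carries a $\mathcal Q_i$ on at least one side.

For a set $I$ of atoms, write $\mathcal Q_I=\prod_{i\in I}\mathcal Q_i$. The operator $\prod_{i\leq q}(1-\pi_i)\rho^{(q)}$ is a sum of $3^q$ terms. Each has trace norm at most $\|\mathcal Q_I\Psi\|\,\|\mathcal Q_{I'}\Psi\|$, for some sets with $I\cup I'=\{1,\dots,q\}$. By symmetry, $\|\mathcal Q_I\Psi\|^2\leq\langle(\mathcal N/N)^{|I|}\rangle$. The sum therefore has trace norm $O(N^{-q/2})$, and the same holds for the exact state.

On the other hand, $1-\prod_i(1-\pi_i)$ is a signed sum of $2^q-1$ products, each containing at least one partial trace. Applying the two pieces to $\rho^{(q)}-\rho^{(q)}_{\rm ex}$ gives
\begin{equation}
\Delta_q\leq2^q\Delta_{q-1}+CN^{-q/2}.
\label{closure}
\end{equation}
Now take $p\geq2k-1$ and $q=p+1$. Equations (\ref{bbgky}) and (\ref{closure}), with Gronwall's inequality, give
\begin{equation}
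\Delta_p(t)\leq C\bigl[\Delta_p(0)+N^{-k}\bigr].
\label{stability}
\end{equation}
Since $\Delta_p(0)=0$, and partial traces do not increase the trace norm, part (c) follows for every $p$. This completes the proof.

Equation (\ref{stability}) also applies when the exact initial state differs from the trial state, provided its moment $\langle\mathcal N^{p+1}\rangle$ is bounded independently of $N$.

\subsection{Numerical Implementation}

With $d$ modes per species, the equations of order $k$ involve $O(d^k)$ variables, whatever the value of $N$. Their coefficients are scalar products of vectors $T^lR$. By Eq.~(\ref{decay}), these can be evaluated to any fixed power of $1/N$ from sectors with $O(\ln N)$ non-condensate atoms. For $k\geq3$ this may still be expensive, and we do not claim an efficient algorithm.

For pure states with $k=2$ and $N=2m$ the equations are explicit, and contain no projectors. Allow $T$ to be any nonzero two-atom state, with symmetric coefficient matrix $\mathsf T$, and write $\Psi\propto(\frac12\hat a^{\dagger\mathsf T}\mathsf T\hat a^\dagger)^m|0\rangle$. Define
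\begin{equation}
\begin{gathered}
Z(x)=\det(1-x\mathsf T\mathsf T^\dagger)^{-1/2},\\
\gamma=(1-x\mathsf T\mathsf T^\dagger)^{-1}-1,\qquad
\alpha=\sqrt x\,(1-x\mathsf T\mathsf T^\dagger)^{-1}\mathsf T,\\
\mathcal E(x)=\mathrm{Tr}\,h\gamma+\frac1{2N}\sum v_{ab,cd}\bigl(\gamma_{ca}\gamma_{db}+\gamma_{da}\gamma_{cb}+\bar\alpha_{ab}\alpha_{cd}\bigr).
\end{gathered}
\end{equation}
Apply Wick's theorem to $\exp(\frac12\sqrt x\,\hat a^{\dagger\mathsf T}\mathsf T\hat a^\dagger)|0\rangle$, and extract the coefficient of $x^m$, denoted by a subscript $m$. This gives the exact $N$-atom energy $E=(Z\mathcal E)_m/Z_m$. In terms of the independent entries $t_\mu$ of $\mathsf T$, and up to normalization and phase, Eq.~(\ref{tdvp}) becomes
\begin{equation}
i\sum_\nu\frac{\partial^2\ln Z_m}{\partial\bar t_\mu\,\partial t_\nu}\,\dot t_\nu=\frac{\partial E}{\partial\bar t_\mu}.
\label{pair}
\end{equation}
The tangent space now consists of the vectors $T^{m-1}D$, with $D$ any two-atom state. Such a vector is determined by its $J$. At admissible states this space thus coincides with $\mathcal T$, and the theorem applies.

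The pair dynamics also exists for all time, at any depletion and for any even $N$. Bombieri's inequality \cite{beauzamy90} states that $|FG|\geq\binom{i+j}{i}^{-1/2}|F||G|$ for homogeneous polynomials of degrees $i$ and $j$, in any number of variables. Apply it in the full set of variables $z$. It gives $\|T^{m-1}D\|\geq c_N\|T\|^{m-1}\|D\|$ and $c_N\|T\|^m\leq\|T^m\|\leq\|T\|^m$, with $c_N>0$.

Since $\|T^m\|$ is conserved, $\|T\|$ stays bounded above and below. The Gram operator of the tangent vectors then stays uniformly invertible, so the solution cannot blow up. In particular, nothing singular happens when two natural occupation numbers cross.

\section{Validity Issues}

The theorem concerns the mean-field regime: $\|v\|$ and $t_{\rm f}$ are fixed as $N\to\infty$, and the number of non-condensate atoms is bounded. It gives no accuracy guarantee once a finite fraction of the atoms has left the condensate. We have not tracked the growth of $C$ and $\ell_0$ with time, or proved the exponents optimal.

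A contact interaction is covered only with a mode cutoff, on which $\|v\|$ depends. Mixed initial states are covered, but we have not shown that an interacting Gibbs state can be matched to order $N^{-k}$. Any initial mismatch propagates according to Eq.~(\ref{stability}).

The closest result on accuracy is that of Bo{\ss}mann, Petrat, Pickl and Soffer \cite{bossmann21}. They also assume bounded interactions, and expand both the state and its density matrices to all orders. Their coefficients are independent of $N$, which is a computational advantage. What the present treatment adds is that each order is a closed Hamiltonian dynamics on $N$-atom states, with exact conservation laws.

Several conserving variational treatments are known. Hartree-Fock-Bogoliubov theory \cite{bach16,benedikter17} is Gaussian and does not fix $N$. The multiconfigurational method \cite{alon08} fixes $N$, but truncates the number of orbitals rather than the order in $1/N$. Le H\'enaff, Lubich and Pickl \cite{lehenaff26} recently gave a variational algorithm for a number-conserving Bogoliubov ansatz. Their condensate follows the Hartree equation without back-action, and energy conservation is ensured when it is stationary.

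The improved accuracy of observables in part (c) has a Gaussian precedent. Burkhard, D\"orich, Hochbruck and Lasser \cite{burkhard23} showed that variational semiclassical wave packets have norm error $O(\varepsilon^{1/2})$ but observable error $O(\varepsilon^2)$. This parallels our case $k=2$, with $\varepsilon=1/N$.

\section{Applications}

The condensate in Refs.~\cite{overview,morgan07} is defined by the leading eigenfunction of $N\rho^{(1)}$, with eigenvalue $N_{\rm c}$ \cite{penrose56}. Because $\langle\mathcal N\rangle$ is bounded, the leading eigenvalue of $\rho^{(1)}$ is separated from the others by $1-O(1/N)$. Part (c) therefore gives this mode, up to a phase, with error $O(N^{-k})$, and gives $N_{\rm c}$ with error $O(N^{1-k})$.

The choice $k=2$ has the accuracy that the Gardiner-Morgan treatment formally aims at, now with a proof and with exact energy conservation. The choice $k=3$ adds one three-index amplitude. It yields the $1/N$ correction to the Bogoliubov depletion $N-N_{\rm c}$, with an error $O(N^{-2})$. Each further order gains another factor of $1/N$.

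These statements apply to the $\delta$-kicked-rotor BEC of Ref.~\cite{billam13}, in any fixed plane-wave basis. A kick is a one-body unitary transformation, so it maps trial states exactly to trial states. The error bounds are then uniform in the strength and timing of the kicks. Energy and momentum are conserved exactly between kicks, at every order $k$.

\end{document}
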